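\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\journal{\quad}
\newcommand{\mf}{\mathbf}
\newcommand{\mm}{\mathrm}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Current Blow-up in the Nonlinear Rayleigh-Taylor Instability of Viscous Non-resistive Magnetohydrodynamic Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Rayleigh-Taylor instability beyond the escape time for the nonhomogeneous incompressible viscous magnetohydrodynamic (MHD) equations without resistivity. A heavy fluid lies above a light one between stress-free walls, the transition layer is smooth and thin, and a uniform vertical magnetic field is slightly weaker than the critical one. We prove that arbitrarily small smooth planar velocity perturbations of short horizontal period, in an open dense set of directions, generate a current density that becomes unbounded in finite or infinite time. Thus the instability does not saturate at a smooth state, although the initial field carries no current and has neither null points nor braiding. The main step is a rigidity theorem with no assumed bound on the size of the current or of the field: the unstable flat state is the only magnetostatic equilibrium of that period which has bounded current, has the same frozen-in invariants, and has no more energy.
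\end{abstract}

\begin{keyword}
Non-resistive MHD flows, Rayleigh-Taylor instability, current sheets, magnetic relaxation, magnetostatic equilibria.
\MSC[2020] 35Q35\sep 76W05\sep 76E25.
\end{keyword}
\end{frontmatter}

\section{Introduction}

The subject of this paper is the long-time outcome of the Rayleigh-Taylor (RT) instability for the equations of a viscous, perfectly conducting, nonhomogeneous incompressible fluid under gravity:
\begin{equation}\label{mhd}
\left\{\begin{array}{l}
\rho_t+\mf u\cdot\nabla\rho=0,\\[1mm]
\rho(\mf u_t+\mf u\cdot\nabla\mf u)+\nabla p=\mu\Delta\mf u+\mf B\cdot\nabla\mf B-\rho g\mf e_3,\\[1mm]
\mf B_t+\mf u\cdot\nabla\mf B=\mf B\cdot\nabla\mf u,\\[1mm]
\mm{div}\,\mf u=\mm{div}\,\mf B=0 .
\end{array}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $\mf u$, the magnetic field $\mf B$ and the total pressure $p$. The viscosity $\mu$ and the gravitational constant $g$ are positive. The electric current density is $\nabla\times\mf B$.

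The fluid fills the slab $\Omega=(2\pi L\mathbb T)^2\times(0,h)$, whose walls are stress-free:
\begin{equation}\label{bc}
u_3=\partial_3u_1=\partial_3u_2=0,\qquad B_1=B_2=0\qquad\mbox{on }x_3=0,h .
\end{equation}
The condition on $\mf B$ only restricts the initial data, since the induction equation propagates it. We take a smooth density profile $\bar\rho(x_3)$ which rises from $\rho_->0$ to $\rho_+>\rho_-$ across a layer of half-width $d$:
\begin{equation}\label{profile}
\bar\rho'\ge0,\qquad \bar\rho=\rho_-\ \mbox{ for }x_3\le h/2-d,\qquad \bar\rho=\rho_+\ \mbox{ for }x_3\ge h/2+d .
\end{equation}
With the hydrostatic pressure, $(\bar\rho,\mf 0,M\mf e_3)$ is a steady state for each constant $M$. We call it the flat state. Its linear stability is decided by the critical number
\begin{equation}\label{Mc}
M_{\mm c}^2:=\sup_{0\ne f\in H^1_0(0,h)}\frac{g\int_0^h\bar\rho'f^2\dd x_3}{\int_0^h|f'|^2\dd x_3}.
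\end{equation}

The linear theory of the magnetic RT problem is classical \cite{Ch}, and critical numbers of this kind were introduced in \cite{W1,JJW,JJ1}. Hwang \cite{Hw} proved nonlinear instability for inviscid flows. Jiang, Jiang and Wang \cite{JJW} proved it for \eqref{mhd} in $(2\pi L\mathbb T)^2\times\mathbb R$. They showed in particular that a subcritical vertical field is itself destabilized: its perturbation reaches a fixed size in $L^2$ at an escape time. Later work established that a supercritical field inhibits the instability, see \cite{JJ2,JJ3,W2} for no-slip walls and \cite{JJZ} for a horizontal field and slip walls.

These instability results stop at the escape time. Since viscosity keeps removing energy, one expects the flow to settle afterwards at a new magnetostatic equilibrium, in which magnetic tension holds up the displaced fluid. Near the threshold one would also expect this equilibrium to be smooth, as in a pitchfork bifurcation. We prove that for perturbations of short wavelength no such smooth state exists, and that the current blows up.

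A vector field is called \emph{planar of period $\ell$} if it is independent of $x_2$, has zero second component, and is $\ell$-periodic in $x_1$. Such a field $\mf u_0$ is an \emph{admissible velocity} if $\mm{div}\,\mf u_0=0$ and its extension across the walls, with first component even and third component odd, is smooth. Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $\varepsilon_0>0$ with the following property. Assume \eqref{profile} and
\begin{equation}\label{regime}
d\le\varepsilon_0h,\qquad (1-\varepsilon_0)M_{\mm c}\le|M|<M_{\mm c}.
\end{equation}
Then there is $\ell_0>0$ such that, for each period $\ell=2\pi L/n\le\ell_0$ with $n\in\mathbb N$, there are an admissible velocity $\mf w\ne\mf 0$ and a constant $C_*$ for which the following holds. Let $\mf u_0$ be any admissible velocity of period $\ell$ with
\begin{equation}\label{kick}
\Big|\int_\Omega\bar\rho\,\mf u_0\cdot\mf w\dd\mf x\Big|>C_*\|\mf u_0\|_{L^2(\Omega)}^2 .
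\end{equation}
Then the smooth solution of \eqref{mhd}--\eqref{bc} with initial data $(\bar\rho,\mf u_0,M\mf e_3)$ and maximal existence time $T^{\max}$ satisfies
\begin{equation}\label{blow}
\sup_{0\le t<T^{\max}}\|\nabla\times\mf B(t)\|_{L^\infty(\Omega)}=\infty .
\end{equation}
If $T^{\max}=\infty$, then for every $K$ the set of times at which $\|\nabla\times\mf B(t)\|_{L^\infty(\Omega)}\le K$ has finite measure.
\end{thm}

\begin{rem}
The field $\mf w$ is a growing mode of the linearized problem. If $\int_\Omega\bar\rho\,\mf U\cdot\mf w\dd\mf x\ne0$, then $\mf u_0=\epsilon\mf U$ satisfies \eqref{kick} for all small $\epsilon\ne0$. So the theorem covers perturbations that are arbitrarily small in every $H^k$, in an open dense set of directions. The density and the magnetic field are not perturbed at all. The cell size $L$, the viscosity and the density ratio are arbitrary.
\end{rem}

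\begin{rem}
Parker \cite{Pa} proposed that a perfectly conducting fluid may have no smooth equilibrium to relax to, so that current sheets must form; see also \cite{Mo,PH}. His mechanism is the braiding of field lines. Theorem \ref{main} shows that gravity alone forces the current to become unbounded. The field lines remain a smooth deformation of parallel straight lines, and the field lies in the plane of the motion.
\end{rem}

\begin{rem}
We do not decide whether $T^{\max}$ is finite, and we obtain no growth rate and no limit of $\mf B(t)$. The proof does not cover no-slip walls, non-planar perturbations, or fields far below $M_{\mm c}$. Some restriction on the period is to be expected, since smooth equilibria should bifurcate from the flat state at the marginally stable period. Short periods are the relevant ones here: as $|M|$ decreases through $M_{\mm c}$, they are the first to become unstable.
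\end{rem}

The proof has four steps. (i) In Section \ref{sec2} we construct a growing mode and show that \eqref{kick} drives the energy below that of the flat state. (ii) In Section \ref{sec3} we show that in any equilibrium of lower energy the field lines are graphs and $|\mf B|$ is bounded above and below by absolute constants. This is the main difficulty. The pressure solves an elliptic equation with coefficient $|\mf B|^{-2}$, and nothing is known about the ellipticity in advance. We bound $|\mf B|$ from below where the pressure is near its maximum by a travel-time argument, and we replace the missing upper bound by a monotonicity formula. (iii) In Section \ref{sec4} we let $\ell\to0$. Non-flat equilibria would produce a continuum of solutions to a two-point boundary value problem, and we show that none exists. (iv) In Section \ref{sec5} we show that a solution with bounded current would approach one of the excluded equilibria. Local well-posedness is treated in Section \ref{sec6}.

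We close with the nearest earlier work. The scheme that an unstable equilibrium, unique among smooth ones, must give way to current sheets was proposed by Ng and Bhattacharjee \cite{NB} for reduced MHD. Cowley and Artun \cite{CA} derived by formal asymptotics that narrow fingers develop near marginal stability. Enciso and Peralta-Salas \cite{EP} found topological obstructions to smooth relaxation in toroidal domains, and Beekie, Friedlander and Vicol \cite{BFV} proved growth of the current for Moffatt's relaxation model. Kiselev, Park and Yao \cite{KPY} used the decay of energy to prove small scale formation for the viscous Boussinesq equations, where all equilibria are explicit. The elliptic equation for the direction of the field is known for steady Euler flows from Hamel and Nadirashvili \cite{HN}. The monotonicity formula is that of varifold theory \cite{Al}. Step (iii) is reminiscent of the discreteness of steady states for smooth interaction potentials \cite{FR}.

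\section{Growing modes and loss of energy}\label{sec2}

\subsection{Normalization and frozen-in structure}

We measure $\mf x$, $\mf u$ and $g$ in units of $h$, $\mf B$ in units of $M$, $\rho$ in units of $M^2/h^2$, and $p,\mu$ in units of $M^2$. Then $h=M=1$. Put $G:=g(\bar\rho-\rho_-)$, which is $gh(\bar\rho-\rho_-)/M^2$ in the old units. The inequality $f^2\le\frac h4\int|f'|^2$ and the test function $\min(x_3,h-x_3)$ give, in the old units,
\[
(1-2d/h)^2\le \frac{4M_{\mm c}^2}{gh(\rho_+-\rho_-)}\le1 .
\]
Hence, for any given $\delta>0$, \eqref{regime} with $\varepsilon_0$ small implies
\begin{equation}\label{G}
G'\ge0,\quad G=0\mbox{ on }[0,\tfrac12-\delta],\quad G=J\mbox{ on }[\tfrac12+\delta,1],\quad 4\le J\le4+\delta ,
\end{equation}
\begin{equation}\label{unst}
\int_0^1G'\varphi^2\dd z>\int_0^1|\varphi'|^2\dd z\quad\mbox{for some }\varphi\in C_0^\infty(0,1).
\end{equation}
We shall fix $\delta$ as a small absolute constant.

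From now on all fields are planar of period $\ell\le1$. We write $(x,z)=(x_1,x_3)$, $\mf B=(B_1,B_3)$, $j=\partial_xB_3-\partial_zB_1$ and $S=\mathbb R\times[0,1]$. The average over a period cell is $\av{\cdot}$. To \emph{reflect} means to extend to functions of period $2$ in $z$, with $\rho,p,u_1,B_3$ even and $u_3,B_1$ odd.

\begin{pro}\label{lwp}
For each admissible $\mf u_0$, the problem \eqref{mhd}--\eqref{bc} with data $(\bar\rho,\mf u_0,\mf e_3)$ has a unique solution on a maximal interval $[0,T^{\max})$ for which the reflection of $(\rho,\mf u,\mf B)$ is smooth. If $T^{\max}<\infty$, then $\sup_{t<T^{\max}}\|j(t)\|_{L^\infty}=\infty$.
\end{pro}

The proof is in Section \ref{sec6}. Now let $\mf B$ be any continuous field on $S$ with
\begin{equation}\label{Bcond}
\mm{div}\,\mf B=0,\qquad j\in L^\infty,\qquad B_1=0\mbox{ on }\partial S,\qquad \av{B_3}=1 .
\end{equation}
Its reflection has bounded curl. So $\mf B$ lies in $W^{1,q}$ for all $q<\infty$ and is log-Lipschitz, with bounds depending only on $\ell$, $q$ and $\|j\|_{L^\infty}$. Its trajectories, the field lines, are therefore unique, and its flow preserves area.

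\begin{definition}
The class $\mathcal C_\ell$ consists of the fields satisfying \eqref{Bcond} and the following two conditions.
\begin{enumerate}
\item[(1)] $\mf B=|\mf B|(\sin\theta,\cos\theta)$ has no zeros, and $\theta$ is continuous and vanishes on both walls.
\item[(2)] Every point of $S$ lies on a trajectory which starts on the bottom wall at time $0$ and reaches the top wall at time $1$.
\end{enumerate}
We write $s(\mf x)\in[0,1]$ for the time at which that trajectory passes through $\mf x$, and we set $\varrho:=G(s)-G(z)$.
\end{definition}

The function $s$ is continuous. We label the field lines by the value $\alpha\in\mathbb R/\ell\mathbb Z$ of the stream function of $\mf B$. Then $(\alpha,s)$ are area-preserving coordinates, so $s$ and $z$ have the same distribution. The static energy of $\mf B\in\mathcal C_\ell$, relative to the flat state, is therefore
\begin{equation}\label{E}
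\mathcal E(\mf B):=\av{\tfrac12|\mf B-\mf e_3|^2+\varrho z}
=\Big\langle\tfrac12|\mf B-\mf e_3|^2-\int_s^z\big(G(\sigma)-G(s)\big)\dd\sigma\Big\rangle .
\end{equation}

Consider a solution given by Proposition \ref{lwp}, and let $s$ be the function transported by $\mf u$ with initial value $z$. Then $\rho=\bar\rho(s)$. The walls are material, and the identity $\mf B\cdot\nabla s=1$ is preserved. Hence $\mf B(t)\in\mathcal C_\ell$ for all $t$, and $g(\rho-\bar\rho)=\varrho$. The energy identity reads
\begin{equation}\label{energy}
E(t):=\av{\tfrac12\rho|\mf u|^2}+\mathcal E(\mf B(t)),\qquad E'(t)=-\mu\av{|\nabla\mf u|^2}.
\end{equation}

\subsection{Linear growing modes}

We use the modified variational method of \cite{GT,JJW}. Let $\xi=2\pi/\ell$. For $\varphi\in H^2\cap H_0^1(0,1)$ and $\lambda>0$, put
\[
\mf w=(-\xi^{-1}\varphi'\sin\xi x,\ \varphi\cos\xi x),\qquad
\mathcal Q_\lambda(\mf w)=\av{\lambda^2\bar\rho|\mf w|^2+\lambda\mu|\nabla\mf w|^2+|\partial_z\mf w|^2-G'w_3^2}.
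\]
The minimum of $\mathcal Q_\lambda$ under the constraint $\av{|\mf w|^2}=1$ is attained. It is continuous in $\lambda>0$ and positive for large $\lambda$. The last two terms of $\mathcal Q_\lambda$ equal $\frac12\int(|\varphi'|^2+\xi^{-2}|\varphi''|^2-G'\varphi^2)\dd z$. By \eqref{unst}, if $\ell$ is small, the minimum is negative for small $\lambda$. So it vanishes at some $\Lambda>0$.

The minimizer solves a fourth-order ODE with $\varphi=\varphi''=0$ at $z=0,1$. Near the walls this ODE has constant coefficients and only even derivatives, so $\mf w$ is an admissible velocity. By orthogonality of the horizontal Fourier modes,
\begin{equation}\label{mode}
\av{\Lambda^2\bar\rho\,\mf w\cdot\mf v+\Lambda\mu\nabla\mf w:\nabla\mf v+\partial_z\mf w\cdot\partial_z\mf v-G'w_3v_3}=0
\end{equation}
for every admissible $\mf v$.

\subsection{The energy becomes negative}

\begin{pro}\label{neg}
There is $C_*$ such that, if \eqref{kick} holds and $T^{\max}=\infty$, then $E(t)<0$ for all large $t$.
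\end{pro}
\begin{proof}
Suppose that $E(t)\ge0$ for all $t$, and put $\epsilon=\|\mf u_0\|_{L^2}$, $\mf N=\mf B-\mf e_3$. Constants in this proof do not depend on $\mf u_0$ or $t$. By \eqref{energy}, $\int_0^\infty\|\nabla\mf u\|_{L^2}^2\dd t\lesssim\epsilon^2$. Since $(\partial_t+\mf u\cdot\nabla)(s-z)=-u_3$ and $u_3$ vanishes on the walls, we get $\|s-z\|_{L^2}\lesssim\epsilon\sqrt t$. Then \eqref{E} and $E(t)\le E(0)$ give
\begin{equation}\label{small}
\|(\mf u,\mf N,\varrho)(t)\|_{L^2}^2\lesssim\epsilon^2(1+t).
\end{equation}
We test the three evolution equations with $\mf w$, $w_3$ and $\partial_z\mf w$. Up to errors bounded by the left side of \eqref{small},
\begin{gather*}
\av{\rho\mf u\cdot\mf w}'=-\av{\mu\nabla\mf u:\nabla\mf w+\mf N\cdot\partial_z\mf w+\varrho w_3},\\
\av{\varrho w_3}'=-\av{G'u_3w_3},\qquad
\av{\mf N\cdot\partial_z\mf w}'=\av{\partial_z\mf u\cdot\partial_z\mf w}.
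\end{gather*}
By \eqref{mode} with $\mf v=\mf u$, the quantity $\mathcal L:=\av{\Lambda\rho\mf u\cdot\mf w-\varrho w_3-\mf N\cdot\partial_z\mf w}$ satisfies $|\mathcal L'-\Lambda\mathcal L|\lesssim\epsilon^2(1+t)$. Also $e^{-\Lambda t}\mathcal L(t)\to0$ by \eqref{small}. Integration over $(0,\infty)$ gives $\Lambda|\av{\bar\rho\,\mf u_0\cdot\mf w}|=|\mathcal L(0)|\lesssim\epsilon^2$. This contradicts \eqref{kick} if $C_*$ is large. Since $E$ is nonincreasing, the claim follows.
\end{proof}

\section{A priori estimates for magnetostatic equilibria}\label{sec3}

We call $\mf B\in\mathcal C_\ell$ an \emph{equilibrium} if
\begin{equation}\label{eq}
\mf B\cdot\nabla\mf B=\nabla p+\varrho\,\mf e_3
\end{equation}
for some $\ell$-periodic $p$. Here the hydrostatic pressure has been removed, and we normalize $\av p=0$. Note that $p\in W^{1,q}$ for all $q<\infty$.

In this section $\mf B$ is an equilibrium with $\mathcal E(\mf B)\le0$, and $G$ satisfies \eqref{G}. The letters $c,C$ denote positive absolute constants. In particular they do not depend on $\delta$, $\ell$ or $\|j\|_{L^\infty}$. Our goal is the following estimate.

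\begin{pro}\label{apriori}
If $\delta$ is small enough, then
\[
c\le B_3\le|\mf B|\le C,\qquad |p|\le C,\qquad \av{|\varrho|}\le C\delta^{1/3}.
\]
\end{pro}

We compare $G$ with the step $G_0:=4\cdot 1_{(1/2,1]}$, noting that $\|G-G_0\|_{L^1}\le C\delta$.

\subsection{Estimate of the density}

\begin{lem}\label{dens}
We have $\av{|\mf B|^2}\le C$ and $\av{|\varrho|}\le C\delta^{1/3}$.
\end{lem}
\begin{proof}
The first bound follows from $\mathcal E\le0$ and $|\varrho|\le C$. For the second, consider a field line with height $z(s)=s+\eta(s)$, so that $\eta\in H_0^1(0,1)$ and $\eta'=B_3-1$. Put
\[
A_+=\{s<\tfrac12: z(s)>\tfrac12\},\quad A_-=\{s>\tfrac12: z(s)<\tfrac12\},\quad f=1_{A_+}-1_{A_-}.
\]
If $G$ is replaced by $G_0$, the contribution of this line to \eqref{E} changes by at most $C\delta$, and it becomes at least
\[
\int_0^1\Big(\tfrac12|\eta'|^2-4\eta f+4|s-\tfrac12||f|\Big)\dd s
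\ge-8\iint\mathcal G(s,s')f(s)f(s')\dd s\dd s'+4\int_0^1|s-\tfrac12||f|\dd s .
\]
Here $\mathcal G(s,s')=\min(s,s')(1-\max(s,s'))\ge0$ is the Dirichlet Green function. The terms coupling $A_+$ with $A_-$ have a favourable sign. If $s$ and $s'$ lie on the same side of $\frac12$, then $\mathcal G\le\frac14-\frac12|s-s'|$. For $A=A_\pm$ we also have
\[
\iint_{A\times A}|s-s'|\dd s\dd s'\ge\tfrac13|A|^3,\qquad \int_A|s-\tfrac12|\dd s\ge\tfrac12|A|^2 .
\]
The terms in $|A|^2$ cancel, and the contribution of the line is at least $\frac43(|A_+|^3+|A_-|^3)-C\delta$. Averaging in $\alpha$ and using $\mathcal E\le0$, we obtain $\av{|G_0(s)-G_0(z)|}\le C\delta^{1/3}$. Finally, $\av{|(G-G_0)(s)|}=\av{|(G-G_0)(z)|}\le C\delta$.
\end{proof}

\subsection{Estimate of the field near the maximum of the pressure}

We first record three consequences of \eqref{eq}. The function $p-\frac12|\mf B|^2$ is Lipschitz, because $j$ is bounded, and its derivative along $\mf B$ is $-\varrho B_3$. Thus along almost every field line, and by continuity along every one,
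\begin{equation}\label{bern}
\tfrac12|\mf B|^2-p-Q\ \mbox{ is constant},\qquad Q(s):=\int_0^s\big(G(\sigma)-G(z(\sigma))\big)z'(\sigma)\dd\sigma .
\end{equation}
Since $G$ is monotone and $0\le z\le1$, an integration by parts gives $|Q|\le C$.

Next, the field $B_1\mf B-p\mf e_1$ is divergence-free and tangent to the walls. Its flux through a field line $\Gamma$ equals its flux through any vertical segment joining the walls. Its flux through a horizontal period is zero. Therefore
\begin{equation}\label{force}
\int_\Gamma p\dd z=\av{p-B_1^2}\le0,\qquad \int_0^\ell B_1B_3(x,z)\dd x=0\quad\mbox{for every }z .
\end{equation}

Lastly, $\mm{div}\,\mf B=0$ gives $\mf B\cdot\nabla\mf B=|\mf B|^2(\partial_z\theta,-\partial_x\theta)$, so that
\begin{equation}\label{CR}
\nabla p+\varrho\,\mf e_3=|\mf B|^2(\partial_z\theta,-\partial_x\theta).
\end{equation}

Let $Q_0$ be defined like $Q$, with $G_0$ in place of $G$. Explicitly, $Q_0=-4(z-\frac12)_+$ for $s\le\frac12$, while $Q_0-4\min(z,\frac12)$ is constant for $s\ge\frac12$. The next lemma says that a field line which nearly stops somewhere cannot cross the slab in time $1$.

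\begin{lem}\label{slow}
There is an absolute constant $\kappa>0$ such that no Lipschitz function $z:[0,1]\to[0,1]$ with $z(0)=0$ and $z(1)=1$ satisfies
\[
|z'|^2\le\kappa+2\big(Q_0-Q_0(s_*)\big)\quad\mbox{a.e., for some }s_*\in[0,1].
\]
\end{lem}
\begin{proof}
For $\kappa\le1$ such functions are uniformly Lipschitz, and $Q_0$ depends continuously on $z$ in the uniform norm. By compactness it suffices to exclude $\kappa=0$. By the symmetry $(s,z)\mapsto(1-s,1-z)$ we may assume $s_*\le\frac12$. Put $y=(z(s_*)-\frac12)_+$. On $[0,\frac12]$ we have $|z'|^2\le8(y-(z-\frac12)_+)$.

If $y>0$, the time needed to rise from $0$ to $z(s_*)$ is at least
\[
\frac1{2\sqrt{8y}}+\frac{\sqrt{8y}}4\ge\frac1{\sqrt2}>\frac12 ,
\]
which is impossible. If $y=0$, then $z=0$ on $[0,\frac12]$, and $|z'|^2\le8\min(z,\frac12)$ on $[\frac12,1]$. Rising from $0$ to $1$ then takes at least $\frac12+\frac14$ units of time, which is again impossible.
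\end{proof}

Put $\omega:=\max p\ge0$.

\begin{lem}\label{top}
There are absolute constants $\beta,c_1\in(0,1)$ such that, for small $\delta$,
\[
|\mf B|\ge\beta\quad\mbox{wherever}\quad p\ge\omega-\tau,\qquad\tau:=c_1(1+\omega)^{2/3}.
\]
\end{lem}
\begin{proof}
Suppose that $|\mf B|<\beta$ and $p\ge\omega-\tau$ at the point $s_*$ of a field line $\Gamma$. By \eqref{bern}, on all of $\Gamma$,
\begin{equation}\label{online}
|\mf B|^2\le\beta^2+2\tau+2\big(Q-Q(s_*)\big)\le C(1+\tau),\qquad 0\le\omega-p\le C(1+\tau).
\end{equation}
The length of $\Gamma$ is at most $\max_\Gamma|\mf B|$. So \eqref{force} gives
\[
\omega\le\int_\Gamma(\omega-p)\dd z\le C(1+\tau)^{3/2}\le C+Cc_1^{3/2}(1+\omega).
\]
For small $c_1$ it follows that $\omega\le C$, $\tau\le Cc_1$ and $|\mf B|\le C$ on $\Gamma$. Then $|Q-Q_0|\le C\delta$ on $\Gamma$. Since $|z'|\le|\mf B|$, the first inequality in \eqref{online} contradicts Lemma \ref{slow} once $\beta^2+Cc_1+C\delta\le\kappa$.
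\end{proof}

\subsection{Estimate of the pressure}

Choose a multiple $\ell'\in[1,2]$ of $\ell$. We work on the torus $\mathcal T=(\mathbb R/\ell'\mathbb Z)\times(\mathbb R/2\mathbb Z)$, extending $\theta$ and $\varrho$ as odd functions. The identities \eqref{eq} and \eqref{CR} hold on $\mathcal T$. By Lemma \ref{dens},
\begin{equation}\label{L6}
\|\mf B\|_{L^2(\mathcal T)}\le C,\qquad \|\varrho\|_{L^6(\mathcal T)}\le C\delta^{1/18}.
\end{equation}
Let $\mathfrak m$ be the measure $|\mf B|^2\dd\mf x$ on $\mathcal T$.

\begin{lem}\label{morrey}
For every disc $D_r$ of radius $r$, we have $\mathfrak m(D_r)\le C(1+\omega)r$.
\end{lem}
\begin{proof}
We may assume that $r\le\frac18$ and that the centre is the origin. For any Lipschitz field $\mf X$ on $\mathcal T$, \eqref{eq} gives
\begin{equation}\label{virial}
\int\mf B\otimes\mf B:\nabla\mf X=\int p\,\mm{div}\,\mf X-\int\varrho X_3 .
\end{equation}
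Take $\mf X=\chi\mf Y$, where $\mf Y=\mf x/\max(|\mf x|,r)$ and $\chi\ge0$ is a fixed smooth cut-off, equal to $1$ on $D_{1/4}$ and supported in $D_{1/3}$. The matrix $\nabla\mf Y$ is nonnegative and equals $I/r$ on $D_r$. So the left side of \eqref{virial} is at least $\mathfrak m(D_r)/r-C$.

On the right, $\chi\,\mm{div}\,\mf Y$ is nonnegative and has bounded integral, so it contributes at most $C\omega$. The function $f=\nabla\chi\cdot\mf x/|\mf x|$ is smooth and independent of $r$. Since $p$ has mean zero, $\int pf=\int p\,\mm{div}\,\mf X'$ for a fixed smooth field $\mf X'$. This integral is bounded by \eqref{virial} and \eqref{L6}. The last term of \eqref{virial} is bounded as well.
\end{proof}

We need two classical facts. The first is the inequality of Meyers and Ziemer \cite{MZ}: if a measure on $\mathbb R^2$ gives mass at most $Kr$ to every disc of radius $r$, then the integral of $|f|$ against it is at most $CK\|\nabla f\|_{L^1}$ for $f\in C_0^\infty$. We combine it with a partition of unity, the Sobolev-Poincar\'e inequality and Lemma \ref{morrey}. For continuous $f\in W^{1,1}(\mathcal T)$ vanishing on at least half of $\mathcal T$, this gives
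\begin{equation}\label{sob}
\|f\|_{L^2}+(1+\omega)^{-1}\int|f|\dd\mathfrak m\le C\|\nabla f\|_{L^1}.
\end{equation}

The second is Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS}. Let $Z\ge0$ be nonincreasing, $a>1$, and $t_*=2^{a/(a-1)}AZ(0)^{1-1/a}$. Then
\begin{equation}\label{stamp}
Z(t')\le\Big(\frac{AZ(t)}{t'-t}\Big)^{a}\ \mbox{ for all }0\le t<t'\le t_*\quad\Longrightarrow\quad Z(t_*)=0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{apriori}]
\emph{Step 1: the pressure.} For Lipschitz $F$, the integral of $\nabla F(p)\cdot(\partial_z\theta,-\partial_x\theta)$ over $\mathcal T$ is zero. Let $U=\{p_1<p<p_2\}$ with $\omega-\tau\le p_1<p_2$, and take $F'=1_{(p_1,p_2)}$. By \eqref{CR}, $\int_U(|\nabla p|^2+\varrho\,\partial_zp)|\mf B|^{-2}=0$. Hence, by Lemma \ref{top},
\[
\int_U\frac{|\nabla p|^2}{|\mf B|^2}\le\int_U\frac{\varrho^2}{|\mf B|^2}\le C\|\varrho\|_{L^6}^2|U|^{2/3}.
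\]
The Cauchy-Schwarz inequality now gives
\begin{equation}\label{level}
\int_U|\nabla p|\le C\|\varrho\|_{L^6}|U|^{1/3}\,\mathfrak m(U)^{1/2}.
\end{equation}

Put $p_0=\omega-\tau/2$. Choose a sign so that $\{\pm(p-p_0)>0\}$ fills at most half of $\mathcal T$, and set
\[
U_t=\{\pm(p-p_0)>t\},\qquad Z(t)=|U_t|^{1/3}\mathfrak m(U_t)^{1/2}.
\]
For $0\le t<t'\le\tau/2$ we apply \eqref{sob} and \eqref{level} to $f=\min\{(\pm(p-p_0)-t)_+,\,t'-t\}$. We obtain
\[
|U_{t'}|^{1/2}+\frac{\mathfrak m(U_{t'})}{1+\omega}\le\frac{C\|\varrho\|_{L^6}Z(t)}{t'-t},
\quad\mbox{so}\quad
Z(t')\le\Big(\frac{C(1+\omega)^{3/7}\|\varrho\|_{L^6}Z(t)}{t'-t}\Big)^{7/6}.
\]
Since $Z(0)\le C$, the number $t_*$ in \eqref{stamp} is at most $C\delta^{1/18}(1+\omega)^{3/7}$. For small $\delta$ this is less than $\tau/2$ \emph{whatever the value of $\omega$}, because $3/7<2/3$. So the open set $U_{t_*}$ is empty.

With the plus sign this contradicts $\max p=\omega$. Thus the sign is minus, and $p\ge\omega-\tau$ everywhere. As $\av p=0$, we get $\omega\le c_1(1+\omega)^{2/3}$, and hence $|p|\le C$. By Lemma \ref{top}, $|\mf B|\ge\beta$ everywhere.

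\emph{Step 2: the angle.} By \eqref{CR},
\begin{equation}\label{ell}
\mm{div}(|\mf B|^2\nabla\theta)=-\partial_x\varrho,\qquad \mm{div}\big(|\mf B|^{-2}(\nabla p+\varrho\,\mf e_3)\big)=0\qquad\mbox{on }\mathcal T .
\end{equation}
Test the first equation with $f=(\theta-t)_+$, $t\ge0$, which vanishes on at least half of $\mathcal T$ because $\theta$ is odd. Using only the lower bound on $|\mf B|$, we find $\|\nabla f\|_{L^1}\le C\|\varrho\|_{L^6}|\{\theta>t\}|^{5/6}$. So \eqref{stamp} applies to $Z(t)=|\{\theta>t\}|^{5/6}$ with $a=5/3$. It gives $|\theta|\le C\|\varrho\|_{L^6}\le\pi/4$ for small $\delta$.

Thus $B_3\ge\beta/\sqrt2$, and every field line is a graph over $z$ with $\int_0^1B_3^{-1}\dd z=1$. Each line therefore contains a point where $B_3=1$, and there $|\mf B|\le\sqrt2$. By \eqref{bern} and $|p|+|Q|\le C$, we conclude that $|\mf B|\le C$.
\end{proof}

\section{Uniqueness of the equilibrium for short periods}\label{sec4}

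\begin{thm}\label{rigid}
There is an absolute constant $\delta>0$ such that, for every smooth $G$ satisfying \eqref{G} and \eqref{unst}, there is $\ell_0>0$ with the following property. If $\ell\le\ell_0$, the only equilibrium $\mf B\in\mathcal C_\ell$ with $\mathcal E(\mf B)\le0$ is $\mf B=\mf e_3$.
\end{thm}

\subsection{The limit problem}

As $\ell\to0$, all field lines feel the same pressure $\Pi(z)$. A line is then described by its travel time $s(z)$ and its speed $b(z)>0$, which solve
\begin{equation}\label{ode}
s_z=\frac1b,\qquad \frac{b^2}2=a+\Pi(z)+\int_0^z\big(G(s(y))-G(y)\big)\dd y,\qquad s(0)=0 .
\end{equation}
The parameter $a$ depends on the line. We extend $G$ by constants outside $[0,1]$.

\begin{pro}\label{family}
Given $C_0\ge1$, there is $\delta_1>0$ such that the following is impossible when \eqref{G} holds with $\delta\le\delta_1$. There are $\Pi\in C[0,1]$, a compact interval $I$ of positive length, and a probability measure $\nu$ on $I$, such that for all $a\in I$ the problem \eqref{ode} has a solution $s(z;a)$ with $C_0^{-1}\le b\le C_0$ and $s(1;a)=1$, and
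\begin{equation}\label{mean}
\int_Is(z;a)\dd\nu=z,\qquad \int_0^1\Big|\int_IG(s(z;a))\dd\nu-G(z)\Big|\dd z\le C_0\delta^{1/3}.
\end{equation}
\end{pro}
\begin{proof}
Suppose that such objects exist. In this proof $c,C$ depend only on $C_0$. We shall repeatedly use $\int_0^1G'(s)\dd z\le C_0J$. No pointwise bound on $G'$ is used.

\emph{Step 1: the pressure.} By \eqref{mean}, $\int b^{-1}\dd\nu=1$. In view of \eqref{ode} and the implicit function theorem, this relation shows that $\Pi\in C^1$. With $V:=G-\Pi'$ we have $bb_z=G(s)-V(z)$. Differentiating $\int b^{-1}\dd\nu=1$ gives
\[
V=\int G(s)b^{-3}\dd\nu\Big/\int b^{-3}\dd\nu .
\]
So $0\le V\le J$, $|b_z|\le C$ and $V\in C^1$. Since $G'\ge0$, one more differentiation yields
\begin{equation}\label{Vprime}
V'\ge c\,m-C,\qquad m(z):=\int G'(s(z;a))\dd\nu\ge0 .
\end{equation}

\emph{Step 2: derivatives along the family.} The solution of \eqref{ode} is smooth in $a$. Put $f=\partial_as$ and $k=b\,\partial_ab$. Then
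\[
f_z=-k/b^3,\qquad k_z=G'(s)f,\qquad f(0)=f(1)=0,\qquad k(0)=1 .
\]
Gronwall's inequality gives $|f|+|k|+|f_z|\le C$. We have $k=1$ as long as $s\le\frac12-\delta$, and the set where $|s-\frac12|\le\delta$ has length at most $C\delta$. Hence, for small $\delta$,
\begin{equation}\label{flow}
|f|\ge c\quad\mbox{wherever }G'(s)\ne0 .
\end{equation}

The functions $f_2=\partial_af$ and $k_2=\partial_ak$ satisfy $f_2(0)=f_2(1)=k_2(0)=0$ and
\[
\partial_zf_2=3k^2/b^5-k_2/b^3,\qquad \partial_zk_2=G''(s)f^2+G'(s)f_2 .
\]
Since $G''(s)=b\,\partial_z(G'(s))$, an integration by parts gives
\[
k_2=G'(s)bf^2+\int_0^zG'(s)\big(f_2-(bf^2)_z\big)\dd y .
\]
Inserting this in the equation for $f_2$ and applying Gronwall's inequality, we obtain
\begin{equation}\label{second}
|f_2|\le C,\qquad \int_0^1|k_2|\dd z\le C .
\end{equation}

\emph{Step 3: an identity on each line.} A direct computation gives
\[
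(kf_2-k_2f)_z=3k^3/b^5-G''(s)f^3 ,
\]
and $kf_2-k_2f$ vanishes at both ends. Two integrations by parts, using $G'(s)f=k_z$, show that
\begin{align*}
-\int_0^1G''(s)f^3\dd z&=\int_0^1G'(s)b_zf^3\dd z-3\int_0^1\frac{kk_zf}{b^2}\dd z\\
&=\int_0^1\Big(G'(s)b_zf^3-\frac{3k^3}{2b^5}-\frac{3k^2fb_z}{b^3}\Big)\dd z .
\end{align*}
Let $z(s;a)$ be the inverse of $s(z;a)$. Using $b_z=(G(s)-V)/b$ and $\mm dz=b\dd s$, we arrive at the following identity for every $a\in I$:
\begin{equation}\label{key}
\int_0^1\Big(\frac{3k^3}{2b^5}-\frac{3k^2f\,(G(s)-V)}{b^4}\Big)\dd z+\int_0^1G'(s)\big(G(s)-V(z(s;a))\big)f^3\dd s=0 .
\end{equation}

\emph{Step 4: the contradiction.} We differentiate \eqref{key} in $a$, at fixed $z$ in the first integral and at fixed $s$ in the second. The derivative of the first integrand is bounded by $C(1+|k_2|+G'(s))$, which has bounded integral by \eqref{second}. In the second integral $\partial_az=-bf$, and the derivative of $f$ at fixed $s$ is $f_2-bff_z$, which is bounded. Only one term is left:
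\[
\int_0^1G'(s)V'(z)f^4\dd z\le C .
\]
By \eqref{Vprime} and \eqref{flow}, $\int_0^1G'(s(z;a))\,m(z)\dd z\le C$. Integrating with respect to $\nu$, we get $\int_0^1m^2\dd z\le C$.

The function $\overline G(z)=\int G(s(z;a))\dd\nu$ satisfies $0\le\overline G{}'\le Cm$. Hence $|\overline G(z)-\overline G(z')|\le C|z-z'|^{1/2}$, and so $\|\overline G-G_0\|_{L^1}\ge c$, because $G_0$ has a jump. But \eqref{mean} gives $\|\overline G-G_0\|_{L^1}\le C\delta^{1/3}$. This is a contradiction for small $\delta$.
\end{proof}

\subsection{Taking the limit}

\begin{proof}[Proof of Theorem \ref{rigid}]
Fix $\delta$ so small that Proposition \ref{apriori} holds and that Proposition \ref{family} applies with the absolute constants it provides. Fix $G$. Constants may now depend on $G$, but not on $\ell$.

Let $\mf B\ne\mf e_3$ be an equilibrium with $\mathcal E\le0$, and put $D=\max|s-z|$. The equations \eqref{ell} are uniformly elliptic. By the energy estimate and the De Giorgi-Nash theorem \cite[Theorem 8.24]{GiT}, there is $\gamma>0$ such that
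\[
\|\theta\|_{C^\gamma(\mathcal T)}+\|p\|_{C^\gamma(\mathcal T)}\le C\|\varrho\|_{L^\infty}\le CD .
\]
In particular $D>0$, since otherwise $\theta=0$ and $B_3=1$. By \eqref{force} and $B_3>0$, the angle $\theta$ vanishes somewhere in each horizontal period. With $\Pi(z):=p(0,z)$, periodicity therefore gives
\[
|\theta|+|p-\Pi|\le C\ell^\gamma D .
\]

Describe the line $\alpha$ by $s(\alpha,z)$ and $b=B_3=1/s_z$. Let $a(\alpha)$ be the value of $\frac12|\mf B|^2-p$ at its foot. The function $a$ is continuous and bounded, and \eqref{bern} becomes
\begin{equation}\label{approx}
\frac{b^2}2=a(\alpha)+\Pi(z)+\int_0^z\big(G(s)-G(y)\big)\dd y+O(\ell^\gamma D),\qquad s(\alpha,0)=0,\quad s(\alpha,1)=1 .
\end{equation}
Computing the area below height $z$ in the coordinates $(\alpha,s)$, we find
\begin{equation}\label{area}
\frac1\ell\int_0^\ell s(\alpha,z)\dd\alpha=z .
\end{equation}

Suppose now that there are such equilibria $\mf B_n$ with periods $\ell_n\to0$. After extraction, $D_n$ converges and $\Pi_n\to\Pi$ uniformly. The ranges of the functions $a_n$ are intervals, and we may assume that they converge to a compact interval $I$. We may also assume that the distributions of $a_n$ converge to a probability measure $\nu$ on $I$.

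\emph{Case 1: $\lim D_n>0$.} Whenever $a_n(\alpha_n)\to a$, \eqref{approx} and uniqueness for \eqref{ode} show that $s_n(\alpha_n,\cdot)$ converges uniformly to the solution $s(\cdot\,;a)$ of \eqref{ode}. This solution inherits the bounds on $b$ and the condition $s(1)=1$. Every $a\in I$ arises in this way. The first relation in \eqref{mean} follows from \eqref{area}. The second follows from $\av{|\varrho|}\le C\delta^{1/3}$, because $\mm d\mf x=b^{-1}\mm d\alpha\dd z$. If $I$ were a single point, \eqref{mean} would give $s=z$, and hence $D_n\to0$. So $I$ has positive length, contrary to Proposition \ref{family}.

\emph{Case 2: $D_n\to0$.} By \eqref{approx}, the functions $b_n(\alpha,\cdot)$ are equicontinuous up to errors that tend to zero uniformly. Since $s_n\to z$, it follows that $b_n\to1$ uniformly. By \eqref{area} we can choose two lines $\alpha_n,\alpha_n'$ such that
\[
\sigma_n:=\big(s_n(\alpha_n,\cdot)-s_n(\alpha_n',\cdot)\big)/D_n\quad\mbox{satisfies}\quad 1\le\max|\sigma_n|\le2 .
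\]
Subtracting the two equations \eqref{approx} and dividing by $D_n$, we get
\[
-(1+o(1))\,\sigma_n'(z)=e_n+\int_0^zG'(y)\sigma_n(y)\dd y+o(1),\qquad \sigma_n(0)=\sigma_n(1)=0 ,
\]
with constants $e_n$. These are bounded, because $\sigma_n'$ vanishes somewhere. A subsequence of $\sigma_n$ therefore converges to a solution $\sigma\not\equiv0$ of
\[
\sigma''+G'\sigma=0,\qquad\sigma(0)=\sigma(1)=0 .
\]

On a nodal interval of length $l$ we have $\int|\sigma'|^2=\int G'\sigma^2$ and $\sigma^2\le\frac l4\int|\sigma'|^2$. So the integral of $G'$ over that interval is at least $4/l$. Two nodal intervals would force $J\ge16$. Hence $\sigma$ has no zero in $(0,1)$, and for every $\varphi\in C_0^\infty(0,1)$,
\[
\int_0^1(|\varphi'|^2-G'\varphi^2)\dd z=\int_0^1\sigma^2|(\varphi/\sigma)'|^2\dd z\ge0 .
\]
This contradicts \eqref{unst}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

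Take $\delta$ from Theorem \ref{rigid}, and choose $\varepsilon_0$ so that \eqref{G} holds. Choose $\ell_0$ so small that Theorem \ref{rigid} applies and the mode $\mf w$ of Section \ref{sec2} exists. Take $C_*$ from Proposition \ref{neg}.

If $T^{\max}<\infty$, then \eqref{blow} is part of Proposition \ref{lwp}. So assume $T^{\max}=\infty$. By Proposition \ref{neg}, $E(t_0)<0$ for some $t_0$. The horizontal momentum $\av{\rho u_1}$ is conserved. A horizontal Galilean transformation makes it zero, does not increase $E$, and does not change $\|j\|_{L^\infty}$. Since $E$ is bounded below, \eqref{energy} and Poincar\'e's inequality then give
\begin{equation}\label{diss}
\int_0^\infty\|\mf u\|_{H^1}^2\dd t<\infty .
\end{equation}
Suppose that $\{t:\|j(t)\|_{L^\infty}\le K\}$ has infinite measure. By \eqref{diss}, this set contains times $t_n\to\infty$ with $\|\mf u(t_n)\|_{L^2}\to0$.

\emph{Step 1: the limit field belongs to $\mathcal C_\ell$.} The reflected fields $\mf B(t_n)$ are uniformly log-Lipschitz. After extraction they converge uniformly to a field $\mf B_*$ satisfying \eqref{Bcond}, and their flows converge locally uniformly.

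Let $\mf x_n\to\mf x$ in $S$, and let $\sigma$ be a limit point of $s(t_n,\mf x_n)$. The trajectory of $\mf B_*$ which is at $\mf x$ at time $\sigma$ is on the bottom wall at time $0$, on the top wall at time $1$, and in $S$ in between. In particular $\mf B_*(\mf x)\ne\mf 0$. So the angles converge uniformly, and $\mf B_*$ crosses both walls upward. This shows that $\sigma$ is determined by $\mf x$. Hence $\mf B_*\in\mathcal C_\ell$, and $s(t_n)\to s_*$ uniformly. Consequently
\[
\mathcal E(\mf B_*)=\lim_{n\to\infty}E(t_n)\le E(t_0)<0 .
\]

\emph{Step 2: the limit field is an equilibrium.} The density and the field are bounded in $L^2$. Their equations and \eqref{diss} show that $\rho(t)-\rho(t_n)$ and $\mf B(t)-\mf B(t_n)$ tend weakly to zero, uniformly for $t\in[t_n,t_n+1]$. In particular the potential energy changes by $o(1)$ on this interval. Since $E$ is nonincreasing and $\mf u(t_n)\to0$ in $L^2$,
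\[
\sup_{t_n\le t\le t_n+1}\av{|\mf B(t)-\mf e_3|^2}\le\av{|\mf B_*-\mf e_3|^2}+o(1).
\]
Thus $\mf B(t)\to\mf B_*$ strongly in $L^2$, uniformly on these intervals.

Test the momentum equation with $\chi(t-t_n)\mf v$, where $\mf v$ is admissible and $\chi\in C_0^\infty(0,1)$ has integral $1$. By \eqref{diss}, all terms containing $\mf u$ tend to zero. What remains is
\[
\av{\mf B_*\otimes\mf B_*:\nabla\mf v+\varrho_*v_3}=0,\qquad\varrho_*=G(s_*)-G(z).
\]
Hence $\mf B_*\cdot\nabla\mf B_*-\varrho_*\mf e_3$ is the gradient of a periodic function. So $\mf B_*$ is an equilibrium with $\mathcal E(\mf B_*)<0$, contrary to Theorem \ref{rigid}.

Therefore $\{t:\|j(t)\|_{L^\infty}\le K\}$ has finite measure for every $K$, and \eqref{blow} follows. \qed

\section{Proof of the local well-posedness}\label{sec6}

We prove Proposition \ref{lwp}. As long as $\rho$ is constant near each wall, the force $-\rho g\mf e_3$ differs by a gradient from $-\rho\nabla\Phi$. Here $\Phi(z)$ is any smooth, even, $2$-periodic function that equals $gz$ on a closed subinterval of $(0,1)$ containing the heights at which $\nabla\rho\ne0$. After reflection, the problem is thus \eqref{mhd} on a two-dimensional torus with a smooth potential, and the parities are preserved by uniqueness. Local existence and uniqueness in $H^r$, $r\ge3$, follow from the usual linearization and iteration, as in \cite[Section 5]{JJW}, with no boundary to consider.

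It remains to prove the continuation criterion. Assume that $\|j\|_{L^\infty}$ is bounded on $[0,T)$ with $T<\infty$. Then $\mf B$ is bounded in $W^{1,4}$, and so in $L^\infty$. Also $\rho_-\le\rho\le\rho_+$, and $\mf u\in L^\infty L^2\cap L^2H^1$ by \eqref{energy}.

Testing the momentum equation with $\mf u_t$, and using the Stokes estimate and Ladyzhenskaya's inequality, we obtain
\[
\frac{\mm d}{\mm dt}\|\nabla\mf u\|_{L^2}^2+c\|(\mf u_t,\nabla^2\mf u)\|_{L^2}^2\lesssim1+\|\mf u\|_{H^1}^4 .
\]
So $\mf u\in L^\infty H^1\cap L^2H^2$, and the induction equation gives $\mf B_t\in L^\infty L^2$.

Next we differentiate the momentum equation in time and test with $\mf u_t$. We write the magnetic force as $\mm{div}(\mf B\otimes\mf B)$ and use $\rho_t=-\mm{div}(\rho\mf u)$. This gives
\[
\frac{\mm d}{\mm dt}\|\sqrt\rho\,\mf u_t\|_{L^2}^2+c\|\nabla\mf u_t\|_{L^2}^2\lesssim1+\|\mf u_t\|_{L^2}^2+\|\mf u\|_{H^2}^2 .
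\]
Hence $\mf u_t\in L^\infty L^2\cap L^2H^1$, and the Stokes estimates give $\mf u\in L^\infty H^2\cap L^2W^{2,4}$. In particular $\nabla\mf u\in L^2L^\infty$. Thus $\nabla\rho$ stays bounded and its support stays away from the walls, so a single $\Phi$ can be used on all of $[0,T)$.

Finally, let $Y=1+\|\nabla\mf u\|_{H^{r-1}}^2+\|(\rho,\mf B)\|_{H^r}^2$. Apply derivatives of order at most $r-1$ to the momentum equation and test with the same derivatives of $\mf u_t$. The standard product and commutator estimates, together with the Stokes estimate, yield
\[
\frac{\mm d}{\mm dt}\|\nabla\mf u\|_{H^{r-1}}^2+c\|\mf u_t\|_{H^{r-1}}^2+c\|\mf u\|_{H^{r+1}}^2\lesssim(1+\|\mf u_t\|_{L^4}^2)Y .
\]
The two transport equations give
\[
\frac{\mm d}{\mm dt}\|(\rho,\mf B)\|_{H^r}^2\lesssim\|\nabla\mf u\|_{L^\infty}Y+\big(\|\mf B\|_{L^\infty}+\|\nabla\rho\|_{L^\infty}\big)\|\mf u\|_{H^{r+1}}Y^{1/2}.
\]
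Adding these and applying Gronwall's inequality, we see that $Y$ is bounded on $[0,T)$ for every $r$. The solution therefore extends smoothly beyond $T$. \qed

\begin{thebibliography}{99}
\small
\bibitem{Al} W.K. Allard, On the first variation of a varifold, Ann. of Math. 95 (1972) 417--491.
\bibitem{BFV} R. Beekie, S. Friedlander, V. Vicol, On Moffatt's magnetic relaxation equations, Comm. Math. Phys. 390 (2022) 1311--1339.
\bibitem{Ch} S. Chandrasekhar, Hydrodynamic and Hydromagnetic Stability, Clarendon Press, Oxford, 1961.
\bibitem{CA} S.C. Cowley, M. Artun, Explosive instabilities and detonation in magnetohydrodynamics, Phys. Rep. 283 (1997) 185--211.
\bibitem{EP} A. Enciso, D. Peralta-Salas, Obstructions to topological relaxation for generic magnetic fields, Arch. Ration. Mech. Anal. 249 (2025).
\bibitem{FR} K. Fellner, G. Raoul, Stable stationary states of non-local interaction equations, Math. Models Methods Appl. Sci. 20 (2010) 2267--2291.
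\bibitem{GiT} D. Gilbarg, N.S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, Berlin, 1983.
\bibitem{GT} Y. Guo, I. Tice, Linear Rayleigh-Taylor instability for viscous, compressible fluids, SIAM J. Math. Anal. 42 (2010) 1688--1720.
\bibitem{HN} F. Hamel, N. Nadirashvili, A Liouville theorem for the Euler equations in the plane, Arch. Ration. Mech. Anal. 233 (2019) 599--642.
\bibitem{Hw} H.J. Hwang, Variational approach to nonlinear gravity-driven instabilities in a MHD setting, Quart. Appl. Math. 66 (2008) 303--324.
\bibitem{JJ1} F. Jiang, S. Jiang, On linear instability and stability of the Rayleigh-Taylor problem in magnetohydrodynamics, arXiv:1504.06912.
\bibitem{JJ2} F. Jiang, S. Jiang, On the stabilizing effect of the magnetic fields in the magnetic Rayleigh-Taylor problem, SIAM J. Math. Anal. 50 (2018) 491--540.
\bibitem{JJ3} F. Jiang, S. Jiang, On magnetic inhibition theory in non-resistive magnetohydrodynamic fluids, Arch. Ration. Mech. Anal. 233 (2019) 749--798.
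\bibitem{JJW} F. Jiang, S. Jiang, W. Wang, Nonlinear Rayleigh-Taylor instability for nonhomogeneous incompressible viscous magnetohydrodynamic flows, arXiv:1304.5636.
\bibitem{JJZ} F. Jiang, S. Jiang, Y. Zhao, On inhibition of Rayleigh-Taylor instability by a horizontal magnetic field in non-resistive MHD fluids: the viscous case, arXiv:2202.13731.
\bibitem{KS} D. Kinderlehrer, G. Stampacchia, An Introduction to Variational Inequalities and Their Applications, Academic Press, New York, 1980.
\bibitem{KPY} A. Kiselev, J. Park, Y. Yao, Small scale formation for the 2D Boussinesq equation, arXiv:2211.05070.
\bibitem{MZ} N.G. Meyers, W.P. Ziemer, Integral inequalities of Poincar\'e and Wirtinger type for BV functions, Amer. J. Math. 99 (1977) 1345--1360.
\bibitem{Mo} H.K. Moffatt, Magnetostatic equilibria and analogous Euler flows of arbitrarily complex topology. Part 1, J. Fluid Mech. 159 (1985) 359--378.
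\bibitem{NB} C.S. Ng, A. Bhattacharjee, Nonequilibrium and current sheet formation in line-tied magnetic fields, Phys. Plasmas 5 (1998) 4028--4040.
\bibitem{Pa} E.N. Parker, Topological dissipation and the small-scale fields in turbulent gases, Astrophys. J. 174 (1972) 499--510.
\bibitem{PH} D.I. Pontin, G. Hornig, The Parker problem: existence of smooth force-free fields and coronal heating, Living Rev. Sol. Phys. 17 (2020) 5.
\bibitem{W1} Y. Wang, Critical magnetic number in the MHD Rayleigh-Taylor instability, arXiv:1009.5422.
\bibitem{W2} Y. Wang, Sharp nonlinear stability criterion of viscous non-resistive MHD internal waves in 3D, Arch. Ration. Mech. Anal. 231 (2019) 1675--1743.
\end{thebibliography}

\end{document}
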